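\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,enumerate}

\newtheorem*{propp}{Proposition}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Local-to-global rigidity by unique continuation]{Local-to-global rigidity by unique continuation on a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Salle and Tessera proved that a large-scale simply connected graph with a discrete and cocompact isometry group covers every graph having the same large balls, and that the covering can be prescribed on a ball and is then unique. Here we give a short, self-contained proof. We define a map on the universal covering tree by making arbitrary choices, and we show by unique continuation that it descends to the graph. The same construction yields their theorem on quasi-trees in a few lines.

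We also give an elementary proof, free of group cohomology, that this rigidity fails for some Cayley graphs of $\F_2\times\F_2\times\Z/2\Z$ and of $\SL_4(\Z)$. It produces an explicit continuum of large-scale simply connected vertex-transitive graphs.
\end{abstract}
\maketitle

\section{Introduction}

Our main argument is modelled on a familiar observation from complex analysis.

\begin{propp}
Let $P$ be an entire function such that $P(w+2i\pi)=P(w)$ for all $w$ in some disc. Then $P$ factors through the exponential map.
\end{propp}
\begin{proof}
By unique continuation the identity holds everywhere. The translation by $2i\pi$ generates the deck group of $\exp$, so $P$ is constant on the fibers of $\exp$.
\end{proof}

We shall see that the rigidity theorem of de la Salle and Tessera \cite{dlST} can be proved in the same way, with the universal covering of a graph in the role of $\exp$.

All graphs below are connected and locally finite, with no loops or multiple edges. A graph is identified with its vertex set, equipped with the path metric. Radii are integers, and closed balls are regarded as induced subgraphs. A graph $X$ is \emph{cocompact} if its isometry group $\Isom(X)$ has finitely many orbits. A \emph{covering} is a map sending the neighbors of each vertex bijectively to the neighbors of its image. We write $(\Gamma,S)$ for the Cayley graph of a group $\Gamma$ with respect to a finite symmetric generating set $S$.

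Let $\phi$ be a map from a subset of $X$ to a graph $Y$. We call it an \emph{$R$-chart at $x$} if it restricts to a graph isomorphism from $B_X(x,R)$ onto $B_Y(\phi(x),R)$. We say that $Y$ is \emph{$R$-locally $X$} if each of its vertices has the form $\phi(x)$ for some $x\in X$ and some $R$-chart $\phi$ at $x$.\footnote{Thus isomorphisms between balls match the centers, as they do in the proofs of \cite{dlST}. For vertex-transitive $X$ this is no restriction. Indeed all $R$-balls then have the same cardinality, so an $R$-ball contained in another one is equal to it.}

\begin{defn}[\cite{B,G,dlST}] Let $X$ be a graph.
\begin{itemize}
\item $X$ is \emph{LG-rigid} (local-to-global rigid) if, for some $R$, it covers all graphs that are $R$-locally $X$.
\item $X$ is \emph{USLG-rigid at scales $(r,R)$}, where $0<r\le R$, if for every $Y$ that is $R$-locally $X$, every $o\in X$ and every $R$-chart $f$ at $o$ with values in $Y$, exactly one covering $X\to Y$ agrees with $f$ on $B(o,r)$.
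\item $X$ is \emph{USLG-rigid} (uniquely strongly LG-rigid) if such an $R$ exists for every sufficiently large $r$.
\end{itemize}
\end{defn}

The subject originates in a question of Benjamini and Georgakopoulos \cite{B,G}.

\begin{que}
Does finite presentability of a group force its Cayley graphs to be LG-rigid?
\end{que}

The answer is positive for the standard Cayley graph of $\Z^d$ by work of Benjamini and Ellis \cite{BE}, and Georgakopoulos \cite{G} settled the one-ended planar case. De la Salle and Tessera then found a general criterion, Theorem \ref{thm:main} below. Our first goal is to give a simpler proof of it. Together with structure theorems of Furman and Trofimov and with the case of free groups, it has the following consequence.

\begin{ithm}[{\cite[Theorem A]{dlST}}]\label{thm:positive}
Let $\Gamma$ be a torsion-free group which is either finitely generated of polynomial growth, or an irreducible lattice in a connected semisimple real Lie group with finite center. Then all Cayley graphs of $\Gamma$ are LG-rigid.
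\end{ithm}

Our second goal is a simpler proof of their negative answer \cite[Theorem B]{dlST}, which concerns $\F_2\times\F_2\times\Z/2\Z$ and $\SL_4(\Z)$. We obtain it in the following form.

\begin{ithm}\label{thm:negative}
Every finitely generated group containing $\F_2\times\F_2\times\Z/2\Z$ has a Cayley graph that is not LG-rigid. This applies to $\SL_n(\Z)$ and $\PSL_n(\Z)$ for all $n\geq4$.
\end{ithm}

For later results, on buildings and $p$-adic lattices, see \cite{dlST2,E}.

\subsection{Rigidity theorems}
There are two rigidity criteria in \cite{dlST}. The first one allows infinite vertex stabilizers.

\begin{ithm}[{\cite[Theorem C]{dlST}}]\label{thm:QT}
A cocompact graph that is quasi-isometric to a tree is LG-rigid.
\end{ithm}

A graph is \emph{$k$-simply connected} if gluing a disc along each simple loop of length at most $k$ makes it simply connected. It is \emph{large-scale simply connected} if this holds for some $k$. For a Cayley graph, this amounts to finite presentability of the group. Here is the main theorem.

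\begin{ithm}[{\cite[Theorem E]{dlST}}]\label{thm:main}
A cocompact, large-scale simply connected graph $X$ is USLG-rigid if and only if $\Isom(X)$ has finite vertex stabilizers.
\end{ithm}

In \cite{dlST} these theorems are proved by two different constructions. For the first, charts are chosen one after the other on a tree-like family of bounded sets. For the second, a set of germs is attached to each vertex, and bijections between these sets are constructed along paths. They are shown to be invariant under subdivision and homotopy, and the covering is assembled from them.

We observe that the second construction can be dispensed with. One can choose charts one after the other along \emph{any} tree with a Lipschitz map to $X$ (Proposition \ref{prop:tree}), and in particular along the universal cover. The unique continuation argument, which is needed anyway for the uniqueness of the covering, then proves its existence as well.

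The local ingredients come from \cite{dlST}: the compactness argument of Lemma \ref{lem:compact}, its consequence \eqref{eq:UC}, and the counting in Lemma \ref{lem:count}. We include their proofs. Proposition \ref{prop:tree} is adapted from the induction in \cite[\S4]{dlST}. The use of unique continuation to control deck transformations is classical for developing maps of geometric structures, see \cite[\S3.4]{Th}.

\subsection{Flexibility in presence of an involution}
The counterexamples of \cite{dlST} are obtained by regluing two-sheeted coverings over the cosets of a subgroup of $\F_2\times\F_2$ that is not finitely presented. The coverings come from a cohomology computation due to Sikorav. For $\SL_4(\Z)$, they are told apart by constructing Cayley graphs with discrete isometry group, through a delicate adjustment of numbers of triangles.

We keep the regluing scheme and replace the other two steps. The coverings are given by the formula \eqref{eq:twist}, in the spirit of P.~Hall's central extensions of wreath products \cite{H}. To recognize them, we arrange that their edges are the only ones lying in no triangle. This also gives an explicit version of the answer of \cite{dlST} to a question of Cornulier.

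\begin{ithm}\label{thm:continuum}
There are pairwise non-isometric, large-scale simply connected, vertex-transitive graphs $X_A$ of degree $11$, indexed by all subsets $A\subset\{1,2,\dots\}$. The graph $X_\emptyset$ is a Cayley graph of $\F_2\times\F_2\times\Z/2\Z$. For $A\ne\emptyset$, the graph $X_A$ is not covered by $X_\emptyset$, although it is $R$-locally $X_\emptyset$ whenever $2R<\min A$.
\end{ithm}

We do not reprove the general statements of \cite[\S1.2]{dlST} about arbitrary subgroups with infinite second cohomology.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains two lemmas on charts. In Section \ref{sec:tree} we choose charts along a tree and deduce Theorem \ref{thm:QT}. Theorem \ref{thm:main} is proved in Section \ref{sec:USLG}, and Theorem \ref{thm:positive} is derived in Section \ref{sec:groups}. Sections \ref{sec:negative} and \ref{sec:transitive}, which use only Lemma \ref{lem:count} from what precedes, contain the proofs of Theorems \ref{thm:negative} and \ref{thm:continuum}.

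\section{Preliminaries about charts}\label{sec:prelim}

An $R$-chart $\phi$ at $x$ is also an $L$-chart at $x'$ whenever $d(x,x')+L\le R$. Indeed, paths of length at most $L$ issued from $x'$ or from $\phi(x')$ do not leave the two $R$-balls.

\begin{lem}\label{lem:compact}
Let $X$ be cocompact. For every $m$ there is $L=L(m)\ge m$ such that the following holds for charts from $X$ to any graph $Y$.
\begin{enumerate}[(a)]
\item If $\phi,\psi$ are $L$-charts at $x,x'$ and $\phi(x)=\psi(x')$, then $\phi=\psi\circ g$ on $B(x,m)$ for some $g\in\Isom(X)$ with $gx=x'$.
\item If $Y$ is $R$-locally $X$ and $R\ge L$, then every $L$-chart at $x$ agrees on $B(x,m)$ with an $R$-chart at $x$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the map $\psi^{-1}\circ\phi$ is an $L$-chart from $X$ to itself. If no $L$ works, there is therefore for each $L\geq m$ such an $L$-chart $u_L$, at a vertex $x_L$, which agrees with no isometry on $B(x_L,m)$. After composing on both sides with isometries and passing to a subsequence, we may assume that $x_L=x$ and $u_L(x)$ do not depend on $L$. Since balls are finite, a further subsequence converges pointwise. Its limit is an $n$-chart at $x$ for every $n$, hence an isometry, and it agrees with $u_L$ on $B(x,m)$ for some $L$. This contradiction proves (a).

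For (b), apply (a) with an $R$-chart $\psi$, and note that $\psi\circ g$ is an $R$-chart at $x$.
\end{proof}

\begin{lem}\label{lem:count}
Let $q\colon X\to Y$ be a covering. If some $R$-chart at $x$ sends $x$ to $q(x)$, then $q$ is itself an $R$-chart at $x$.
\end{lem}
\begin{proof}
The balls $B(x,R)$ and $B(q(x),R)$ have equally many vertices and equally many edges. By path lifting, $q$ maps the vertices of the first onto those of the second. It is therefore bijective on vertices, hence injective on edges, hence bijective on edges.
\end{proof}

\section{Charts along a tree: proof of Theorem \ref{thm:QT}}\label{sec:tree}

The next statement requires no assumption on loops or on stabilizers.

\begin{prop}\label{prop:tree}
Let $X$ be cocompact, let $c,m\ge1$ be integers, and let $\pi\colon T\to X$ be a $c$-Lipschitz map from a tree. Let $Y$ be $R$-locally $X$, with $R\ge L(cm)+c$. Given $v_0\in T$ and an $R$-chart $f$ at $\pi(v_0)$ with values in $Y$, there are a map $P\colon T\to Y$ and $R$-charts $\phi_v$ at $\pi(v)$, for $v\in T$, such that $\phi_{v_0}=f$ and
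\begin{equation}\label{eq:P}
P=\phi_v\circ\pi\quad\text{on }B_T(v,m),\qquad\text{for every }v\in T.
\end{equation}
\end{prop}
\begin{proof}
Root $T$ at $v_0$ and define the charts inductively, starting with $f$. If $u$ is the parent of $v$, then $\phi_u$ is an $L(cm)$-chart at $\pi(v)$. By Lemma \ref{lem:compact}(b) we can choose an $R$-chart $\phi_v$ at $\pi(v)$ that agrees with $\phi_u$ on $B(\pi(v),cm)$. Put $P(v)=\phi_v(\pi(v))$.

Let $w\in B(v,m)$. Every vertex $u$ of the segment $[v,w]$ satisfies $d(\pi(u),\pi(w))\le cm$. So the two charts attached to the ends of any edge of this segment take the same value at $\pi(w)$. Hence $\phi_v(\pi(w))=\phi_w(\pi(w))=P(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QT}]
Let $\pi\colon T\to X$ be a quasi-isometry from a tree. By attaching to $T$ one leaf for each missed vertex of $X$, we may assume that $\pi$ is onto. It is Lipschitz, and for some $m$ the inequality $d(\pi(v),\pi(w))\le1$ implies $d(v,w)\le m$. Let $Y$ be $R$-locally $X$ with $R$ large, and apply Proposition \ref{prop:tree} with any initial chart. By \eqref{eq:P}, the map $P$ is constant on the fibers of $\pi$, and the induced map $X\to Y$ agrees with $\phi_v$ on $B(\pi(v),1)$ for every $v$. It is therefore a covering.
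\end{proof}

\section{USLG-rigidity: proof of Theorem \ref{thm:main}}\label{sec:USLG}

Suppose that $X$ is USLG-rigid at scales $(r,R)$. Taking $Y=X$, we see that the stabilizer of any vertex $o$ acts faithfully on $B(o,r)$, so it is finite.

Conversely, let $X$ be cocompact and $k$-simply connected, with $k\ge1$, and assume that the stabilizers are finite. For every large enough $r\ge1$, no nontrivial isometry fixes an $r$-ball pointwise. Fix such an $r$ and set
\[m=r+k,\qquad R=L(m)+1.\]
Let $Y$ be $R$-locally $X$. Charts with values in $Y$ have the following unique continuation property:
\begin{equation}\label{eq:UC}
\text{two $R$-charts at $x$ that agree on $B(x,r)$ agree on $B(x,r+1)$.}
\end{equation}
Indeed, Lemma \ref{lem:compact}(a) relates two such charts by $\phi=\psi\circ g$ on $B(x,m)$, with $gx=x$. As $\psi$ is injective on $B(x,r)$, the isometry $g$ fixes this ball pointwise, so $g=1$.

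Let $f$ be an $R$-chart at a vertex $o$. Apply Proposition \ref{prop:tree} to the universal covering $\pi\colon T\to X$ of the graph $X$, with $c=1$ and $\pi(v_0)=o$. This gives a map $P$ and charts $\phi_v$. Recall that $\pi$ maps each ball $B(v,n)$ onto $B(\pi(v),n)$.

\subsection{Existence}
Since $X$ is $k$-simply connected, its fundamental group is generated by loops $\alpha\beta\alpha^{-1}$, where $\alpha$ is a path and $\beta$ is a loop of length at most $k$. The deck group of $\pi$ is therefore generated by elements $\gamma$ such that $d(v,\gamma v)\le k$ for some $v\in T$. We claim that $P\circ\gamma=P$ for every such $\gamma$.

The equality holds on $B(v,r)$. Indeed this ball and its image under $\gamma$ both lie in $B(v,m)$, where $P=\phi_v\circ\pi$, and we have $\pi\circ\gamma=\pi$.

Suppose now that it holds on some ball $B(w,r)$. By \eqref{eq:P},
\[P=\phi_w\circ\pi\quad\text{and}\quad P\circ\gamma=\phi_{\gamma w}\circ\pi\qquad\text{on }B(w,r+1).\]
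So $\phi_w$ and $\phi_{\gamma w}$ are two $R$-charts at $\pi(w)$ that agree on $B(\pi(w),r)$. By \eqref{eq:UC} the equality holds on $B(w,r+1)$, hence on the $r$-ball around each neighbor of $w$. The claim follows by connectedness.

Thus $P$ is invariant under the deck group, and $P=p\circ\pi$ for some map $p\colon X\to Y$. By \eqref{eq:P}, we have $p=\phi_v$ on $B(\pi(v),r+1)$ for every $v$. So $p$ is a covering, and it agrees with $f$ on $B(o,r)$.

\subsection{Uniqueness}
Let $q\colon X\to Y$ be a covering that agrees with $p$ on some ball $B(x,r)$, and write $x=\pi(v)$. Since $q(x)=\phi_v(x)$, Lemma \ref{lem:count} shows that $q$ is an $R$-chart at $x$. By \eqref{eq:UC}, we get $q=\phi_v=p$ on $B(x,r+1)$. By connectedness again, $q=p$. This proves Theorem \ref{thm:main}.\qed

\begin{rem}
If $f$ is an $(R+\delta)$-chart at $o$, then it is an $R$-chart at each vertex of $B(o,\delta)$, and the last argument gives $f=p$ on $B(o,r+\delta)$. So $X$ is USLG-rigid at scales $(r+\delta,R+\delta)$ for all $\delta\ge0$, which is the refined statement of \cite[\S5.1]{dlST}.
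\end{rem}

\section{Torsion-free groups: proof of Theorem \ref{thm:positive}}\label{sec:groups}

This deduction follows \cite[\S6]{dlST} and rests on the same external results, which we now state. Isometry groups carry the topology of pointwise convergence.

\begin{thm}\label{thm:external}
Let $X$ be a Cayley graph of $\Gamma$. Then $\Isom(X)$ has a compact open normal subgroup in each of the following cases.
\begin{itemize}
\item \textup{(Trofimov \cite{T})} $\Gamma$ has polynomial growth.
\item \textup{(Furman \cite{F}; see also \cite{BFS,MSSW})} $\Gamma$ is an irreducible lattice in a connected center-free semisimple real Lie group without compact factors, other than a non-uniform lattice in $\PSL_2(\R)$.
\end{itemize}
\end{thm}

Let $\Gamma\neq\{1\}$ be as in Theorem \ref{thm:positive}, and let $X$ be one of its Cayley graphs. In the lattice case, $\Gamma$ meets the largest compact normal subgroup of the Lie group trivially. Dividing by this subgroup, we may assume that the Lie group has no center and no compact factors. A torsion-free non-uniform lattice in $\PSL_2(\R)$ is the fundamental group of a non-compact surface of finite type. It is thus free of finite rank, and Theorem \ref{thm:QT} applies.

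In all other cases, let $K$ be the subgroup given by Theorem \ref{thm:external}. The orbit $K\cdot1$ is a finite subset of $\Gamma$. If $\gamma$ belongs to it, then $\gamma K\cdot1=K\cdot\gamma=K\cdot1$, so $\gamma$ has finite order and is trivial. Hence $K$ fixes the vertex $1$ and, being normal, all vertices. The trivial subgroup is therefore open, and the vertex stabilizers, which are compact, are finite. Finally $\Gamma$ is finitely presented, by Gromov's theorem \cite{Gr} in the first case and by \cite[\S4.7]{W} in the second. We conclude by Theorem \ref{thm:main}.\qed

\section{Non-rigid Cayley graphs: proof of Theorem \ref{thm:negative}}\label{sec:negative}

Let $\Gamma$ be a finitely generated group with a subgroup
\[\langle a_1,b_1\rangle\times\langle a_2,b_2\rangle\times C,\qquad C=\{1,z\},\]
whose first two factors are free of rank $2$. In $\SL_n(\Z)$, for $n\ge4$, one can take free subgroups of the first two diagonal copies of $\SL_2(\Z)$, and $z=\mathrm{diag}(-1,-1,1,\dots,1)$. This subgroup does not contain $-I$, so it also embeds in $\PSL_n(\Z)$.

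We shall twist some edges of a Cayley graph of $\Gamma$ by $z$. The twist can be undone on any ball of a given radius, but it joins two copies of a subgraph that were disjoint.

\subsection{The construction}
Put $t=a_1a_2$, $S=\{t^{\pm1},b_1^{\pm1},b_2^{\pm1}\}$ and $H=\langle S\rangle$. We need a finite symmetric set $U$ such that $S\cup U$ generates $\Gamma$ and
\begin{equation}\label{eq:U}
C\subsetneq U=CUC,\qquad S\cap U^2=\emptyset,\qquad S^2\cap U=\{1\}.
\end{equation}
Start with any finite symmetric generating set $U$ satisfying the first condition, and replace $a_1,b_1,a_2,b_2$ by their $N$-th powers. The nontrivial elements of the new copy of $\F_2\times\F_2$ have length at least $N$ in the old one. For large $N$ they therefore avoid the finite set $U^2\supset U$, and \eqref{eq:U} holds.

Let $g=(w_1,w_2)\in H$. The exponent sums of $a_1$ in $w_1$ and of $a_2$ in $w_2$ are equal. We call their common value the \emph{height} $h(g)$. For $j\in\Z$, let $\lambda_j(g)\in\Z/2\Z$ count the letters $b_1^{\pm1}$ of $w_1$ before which the exponent sum of $a_1$ is $j$. Define $\mu_j(g)$ in the same way from $w_2,a_2,b_2$. These parities are unaffected by free reduction, and vanish for all but finitely many $j$.

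Choose representatives $\rho$ of the left cosets of $HC$, with $1$ representing $HC$. We extend $h,\lambda_j,\mu_j$ to $\Gamma$ by giving $\rho g$ and $\rho gz$ the same values as $g\in H$. They behave like the position of a lamplighter and two rows of lamps:
\begin{itemize}
\item passing from $x$ to $xt$ adds $1$ to $h$;
\item passing from $x$ to $xb_1$ switches $\lambda_{h(x)}$;
\item passing from $x$ to $xb_2$ switches $\mu_{h(x)}$.
\end{itemize}
In each case nothing else changes. For $A\subset\{1,2,\dots\}$, set
\begin{equation}\label{eq:twist}
\eps(x)=\sum_{n\in A}\lambda_{h(x)+n}(x)\in\Z/2\Z.
\end{equation}
The graph $X_A$ has vertex set $\Gamma$ and two kinds of edges. The \emph{$U$-edges} join $x$ to $xu$, for $u\in U\setminus\{1\}$. The \emph{$S$-edges} join $x$ to
\[xt,\qquad xb_1,\qquad xb_2z^{\eps(x)}.\]
We label these by $t,b_1,b_2$, and by the inverse letters when they are read backwards. Since $\eps(x)=\eps(xz)=\eps(xb_2)$, exactly one edge with a given label $s\in S$ leaves $x$, and it ends in $xsC$. The graph $X=X_\emptyset$ is a Cayley graph of $\Gamma$. As $x$ is always adjacent to $xz$, the graph $X_A$ is connected and the identity map $X\to X_A$ is $2$-bilipschitz.

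\subsection{The twist is locally trivial}
Let $\Sigma=SC\cup U$.

\begin{lem}\label{lem:local}
Let $R\geq 1$, and let $D$ be the maximum of $|h|$ on the finite set $\Sigma^{2R}\cap HC$. If $\min A>D$, then $X_A$ is $R$-locally $X$.
\end{lem}
\begin{proof}
Fix $x\in\Gamma$. The set $M=x\Sigma^R$ satisfies $MC=M$, and it contains the $R$-balls around $x$ and $xz$ in both graphs. For $y\in\Gamma$, let $J(y)=h(M\cap yHC)$. This set depends only on the coset $yHC$, and it has diameter at most $D$ because $h$ is a homomorphism on $HC$. Put
\[\sigma(y)=\sum_{j\in J(y)}\ \sum_{n\in A}\mu_j(y)\,\lambda_{j+n}(y),\qquad \Phi(y)=yz^{\sigma(y)}.\]
As $\sigma(yz)=\sigma(y)$, the map $\Phi$ is an involution preserving each coset $yC$. So it preserves $M$ and the $U$-edges. If $y\in M$, then $h(y)$ lies in $J(y)$ but not in $J(y)+A$, and therefore
\[\sigma(yt)=\sigma(yb_1)=\sigma(y),\qquad\sigma(yb_2)=\sigma(y)+\eps(y).\]
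Thus $\Phi$ carries the edges of $X$ labelled $t,b_1,b_2$ that leave $y$ to the corresponding edges of $X_A$ that leave $\Phi(y)$. It is therefore an isomorphism between the subgraphs induced on $M$ by $X$ and by $X_A$. In particular it is an $R$-chart at $\Phi(x)$, and it sends this vertex to $x$.
\end{proof}

\subsection{There is no covering}

\begin{lem}\label{lem:triangles}
An edge of $X_A$ lies in a triangle if and only if it is a $U$-edge.
\end{lem}
\begin{proof}
Every $U$-edge lies in a triangle $\{x,xz,xu\}$ with $u\in U\setminus C$. Conversely, go around a triangle. If it has exactly one $S$-edge, its label belongs to $U^2$, contrary to \eqref{eq:U}. If it has exactly two, with successive labels $s,s'$, then $ss'\in U$. So $s'=s^{-1}$ and the two edges coincide, which is absurd. If it has three, a word of length $3$ in $S$ is trivial. This is impossible, since $t,b_1,b_2$ are independent in the abelianization of $\F_2\times\F_2$.
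\end{proof}

\begin{lem}\label{lem:nocover}
If $A\ne\emptyset$, then $X$ does not cover $X_A$.
\end{lem}
\begin{proof}
Let $n\in A$. The word
\begin{equation}\label{eq:word}
(t^nb_1t^{-n})\,b_2\,(t^nb_1^{-1}t^{-n})\,b_2^{-1}
\end{equation}
is trivial in $H$. When it is read from $1$ in $X_A$, its letter $b_2$ is twisted and its letter $b_2^{-1}$ is not. So a path of $S$-edges joins $1$ to $z$ in $X_A$.

Suppose that $p\colon X\to X_A$ is a covering, and choose $x$ with $p(x)=1$. As $p$ sends triangles to triangles, it sends $U$-edges to $U$-edges. Every vertex of either graph meets $|U|-1$ of these, so $p$ maps the $S$-edges at each vertex bijectively to the $S$-edges at its image. Let $q(g)$ be the $H$-component of $p(xg)\in H\times C$, for $g\in H$. Then $q$ is a covering of $(H,S)$ by itself that fixes $1$. By Lemma \ref{lem:count}, applied with the identity chart and all radii, $q$ is injective. But lifting the path above gives $g\in H$ with $p(xg)=z$. Then $g\neq1$ and $q(g)=1$, a contradiction.
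\end{proof}

Lemmas \ref{lem:local} and \ref{lem:nocover}, applied to $A=\{n\}$ with $n$ large, show that $X$ is not LG-rigid. This proves Theorem \ref{thm:negative}.

\section{Vertex-transitive examples: proof of Theorem \ref{thm:continuum}}\label{sec:transitive}

Take $\Gamma=\langle a_1,b_1\rangle\times\langle a_2,b_2\rangle\times C$ and $U=\{1,a_2^{\pm1}\}C$. The conditions \eqref{eq:U} can be read in the abelianization, and the graphs $X_A$ have degree $11$. The element $a_2$ normalizes $H$, since it commutes with $t$ and $b_1$ and $a_2^{\pm1}b_2a_2^{\mp1}=t^{\pm1}b_2t^{\mp1}$. We may therefore take its powers as coset representatives.

The last assertion of the theorem follows from Lemmas \ref{lem:nocover} and \ref{lem:local}, because here $D\le2R$. Each $X_A$ is bilipschitz to a Cayley graph of a finitely presented group. It is thus large-scale simply connected, this property being invariant under quasi-isometries \cite[Chapter 6]{CH}. Two points remain.

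\begin{lem}
The graph $X_A$ is vertex-transitive.
\end{lem}
\begin{proof}
With our representatives, $h(x)$ and the $\lambda_j(x)$ are read off the first coordinate of $x$. Left multiplication by $a_1$ shifts the height and the lamps $\lambda_j$ together. So left multiplications by $a_1,a_2,b_2,z$ preserve $\eps$, and are isometries of $X_A$.

Left multiplication by $b_1$ switches $\lambda_0$, so it adds $1_A(-h(x))$ to $\eps(x)$. The function $\tau=\sum_{n\in A}\mu_{-n}$ is invariant under right multiplication by $t,b_1,z$, and satisfies $\tau(xb_2)=\tau(x)+1_A(-h(x))$. Hence $x\mapsto b_1xz^{\tau(x)}$ is an isometry too. The group generated by these five isometries is transitive on $\Gamma/C$, and $z$ exchanges the two points of each coset.
\end{proof}

\begin{lem}
If $A\ne A'$, then $X_A$ and $X_{A'}$ are not isometric.
\end{lem}
\begin{proof}
By transitivity and Lemma \ref{lem:triangles}, the number of closed paths of $S$-edges of a given length based at $1$ is an isometry invariant. A word $w$ in $S$ that is trivial in $H$ defines a loop at $1$ in $(H,S)$. Let $e_n(w)$ be the sum of $\lambda_{h(g)+n}(g)$ over the steps $g\to gb_2^{\pm1}$ of this loop. The closed paths to be counted in $X_A$ correspond to those $w$ for which $\sum_{n\in A}e_n(w)=0$.

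Suppose that $e_n(w)=1$. At each height $j$ the loop has an even number of $b_2^{\pm1}$-steps, since $\mu_j$ returns to its initial value. So for some $j$, two such steps see different values of $\lambda_{j+n}$. Both arcs between them contain a $b_1^{\pm1}$-step at height $j+n$, whence $|w|\ge4n+4$. If equality holds, all other letters are $t^{\pm1}$, and so $e_l(w)=0$ for $l\ne n$.

Let now $n$ be the least integer belonging to exactly one of $A$ and $A'$, say to $A$. Consider the trivial words $w$ of length $4n+4$. They satisfy $e_l(w)=0$ for $l>n$. Those with $e_n(w)=0$ therefore close up in both graphs or in neither. Those with $e_n(w)=1$ close up in $X_{A'}$ but not in $X_A$, and \eqref{eq:word} is one of them. So the two counts differ.
\end{proof}

\end{document}
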